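\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathfrak i}
\newcommand{\dd}{\mathfrak d}
\newcommand{\W}{{\cal W}}
\newcommand{\PP}{{\cal P}_0}
\newcommand{\N}{{\cal N}}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\large\bf Holomorphic Currents of Conformal Non-Abelian Thirring Models}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The holomorphic currents of non-Abelian Thirring models are studied at large level $k$, for all spins and at every conformal point with coupling of norm less than one. The ring of classical currents is found in closed form. It is a product of Virasoro factors and one factor of coset type. For groups of dimension greater than three it is generated by the energy-momentum tensor exactly when a certain holonomy group is transitive on a sphere. In that case the quantum chiral algebra is the Virasoro algebra to all orders in $1/k$. For simple groups and isotropic coupling, every nontrivial conformal point is either the known coset point or has only Virasoro currents. The second alternative is realized by an infinite series of compact unitary models.
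\end{abstract}

\section{Introduction}

Non-Abelian Thirring models have long been regarded as a possible source of string compactifications beyond tori and cosets. Generalizing the isoscalar point of Dashen and Frishman \cite{DF}, Soloviev \cite{Sol} proposed that they have a conformal point for each solution of the Virasoro master equation \cite{VME}. In his picture the interacting currents become holomorphic at the conformal point, and the energy-momentum tensor is bilinear in them. This would give Lagrangians for irrational conformal field theories.

At large level the conformal points can be located independently, because the beta function is known exactly in the coupling \cite{Kut,Tse,GLM,SSS}. Tseytlin \cite{Tse} found that its zeros and the solutions of the master equation form different sets. The published fixed points that have been identified as conformal field theories are of Abelian or coset type \cite{CS,Tse,LeC,GS}, and the existence of the isoscalar point has been contested again recently \cite{LS}. The question behind ref.~\cite{Sol} therefore remains: what is the chiral algebra of a Thirring model at a general conformal point?

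This is related to the search for compact unitary theories with $c>1$ and no currents beyond the Virasoro algebra, which is being pursued by bootstrap methods \cite{boot}. The strongest published perturbative evidence known to us is due to Antunes and Behan \cite{AB}. They showed, spin by spin up to about ten, that the extra currents of coupled minimal models are lifted.

We will treat all spins and all large-level conformal points at once. In sect.~2 we recall the model and attach a holonomy algebra to each coupling. In sect.~3 we show that conformal invariance confines the relevant curvature to a space known from Lorentzian geometry. Sect.~4 contains the main result, formula (\ref{main}) for the ring of classical currents. In sect.~5 we find when this ring is generated by the energy-momentum tensor, and in sect.~6 we pass to the quantum theory. Sect.~7 classifies the chiral algebras of isotropic models and gives examples. Sect.~8 states the limits of these results. A statement about invariant polynomials is proved in the appendix.

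Our tools have several origins. The doubled form of the equations of motion is that of ${\cal E}$-models \cite{Kli}. The vector fields of sect.~4 generate a characteristic Lie algebra in the sense of ref.~\cite{LSS}. Howe and Papadopoulos \cite{HP} observed that invariants of a holonomy group give holomorphic currents, and our problem is to find all the others. The algebraic classification used in sect.~3 is due to Leistner and Galaev \cite{Lei,Gal}.

\section{Bosonic Thirring model and its conformal points}

Let $G_L$ and $G_R$ be compact semisimple groups with Lie algebras $\g_L,\g_R$, and let $n=\dim G_L$. The model consists of two WZNW actions and a current-current interaction,
\begin{equation}
S=S_{k_L}(g_L)+S_{k_R}(g_R)+\frac1\pi\int d^2z\,\langle j_L,\lambda j_R\rangle .
\label{action}
\end{equation}
Here $j_L$ is the left-moving current of the first factor and $j_R$ is the right-moving current of the second. The levels are included in the inner products. They may differ between simple factors, and they grow with a common scale $k$ at fixed ratios. The coupling $\lambda:\g_R\to\g_L$ is normalized as in ref.~\cite{SSS}. We always assume $\|\lambda\|<1$, which is the range where the target space metric is positive.

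Give $\dd=\g_L\oplus\g_R$ the invariant form $\eta$ which is the inner product on $\g_L$ and minus the inner product on $\g_R$. Put $f(a,b,c)=\eta([a,b],c)$. The coupling defines an orthogonal splitting $\dd=V\oplus\bar V$,
\begin{equation}
V=\{(x,\lambda^Tx):x\in\g_L\},\qquad \bar V=\{(\lambda y,y):y\in\g_R\},
\end{equation}
with $\eta$ positive on $V$ and negative on $\bar V$. We write $\langle\,,\rangle$ for $\eta$ on $V$. The equations of motion \cite{GS,SSS} say that $J=(j_L,\lambda^Tj_L)$ and $\bar J=(\lambda j_R,j_R)$ form a flat connection, $\partial\bar J-\bar\partial J=[J,\bar J]$. For $x\in V$ and $v\in\bar V$ define
\begin{equation}
A(v)x=[v,x]_V,\qquad B(x)v=[x,v]_{\bar V},
\end{equation}
where the subscripts denote projections. Both operators are antisymmetric, and the equations of motion become
\begin{equation}
\bar\partial J=A(\bar J)J,\qquad \partial\bar J=B(J)\bar J .
\label{eom}
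\end{equation}
We call the Lie algebra $\h\subset so(V)$ generated by the $A(v)$ the holonomy algebra, and denote its connected group by $H$. It is obtained from $\lambda$ by a finite calculation.

Choose orthonormal bases $e_a,\bar e_a$ of $\g_L,\g_R$ in which $\lambda$ is diagonal with entries $t_a$, taking $t_a=0$ for unpaired indices. Then
\[
u_a=\frac{e_a+t_a\bar e_a}{\sqrt{1-t_a^2}},\qquad v_a=\frac{t_ae_a+\bar e_a}{\sqrt{1-t_a^2}}
\]
are orthonormal bases of $V$ and $\bar V$. In these bases the beta function of ref.~\cite{SSS}, which is exact in $\lambda$ at leading order in $1/k$, reads
\begin{equation}
\beta_{ab}=\frac12\sqrt{(1-t_a^2)(1-t_b^2)}\;\sum_{c,d}f(u_a,u_c,v_d)\,f(v_b,u_c,v_d).
\label{beta}
\end{equation}
It is the derivative of $\lambda_{ab}$ with respect to the logarithm of the squared energy scale. The sum is the generalized Ricci tensor \cite{SV}. Until sect.~6, a conformal point means a zero of (\ref{beta}).

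A classical holomorphic current is a polynomial $P$ in $J,\partial J,\partial^2J,\dots$ for which $\bar\partial P=0$ follows from (\ref{eom}). These polynomials form a ring $\W$, graded by spin. It contains $T=\langle J,J\rangle$ and the derivatives of $T$. The other chiral halves of the two WZNW models in (\ref{action}) do not interact, and we leave them out.

When $G_L=G_R=G$ and $k_L=k_R$, one can instead perturb a single WZNW model by its own currents, so that there are no such spectators. The effective action is then the $\lambda$-model \cite{Sfe,SS}, a sigma model with compact target $G$. Its equations are (\ref{eom}) together with
\begin{equation}
\partial g=\xi_J(g),\qquad\bar\partial g=\xi_{\bar J}(g),\qquad \xi_a(g)=a_Lg-ga_R .
\label{single}
\end{equation}
We return to this version in sect.~6.

\section{Curvature at a conformal point}

By (\ref{eom}), the derivative of the connection $A(\bar J)$ is $\partial A(\bar J)=C_{\bar J}(J)$, where
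\begin{equation}
C_v(x)=A(B(x)v),\qquad C_v\in V^*\otimes\h .
\end{equation}
An element $\omega\in\h$ acts on a tensor $K\in V^*\otimes\h$ by
\[
(\omega\cdot K)(x)=[\omega,K(x)]-K(\omega x).
\]
We call a family of tensors $W_v$, linear in $v$, {\it exact} if $W_v=A(v)\cdot K$ for one fixed tensor $K$. Equivariant linear maps take exact families to exact families.

The family $C_v$ obeys two identities. Let $\tau$ be the restriction of $f$ to $V$. The Jacobi identity gives $\sum_{\rm cyc}f([v,x],y,z)=0$ for $x,y,z\in V$. Inserting $[v,x]=A(v)x-B(x)v$, we get
\begin{equation}
\sum_{\rm cyc}\langle C_v(x)y,z\rangle=-(A(v)\cdot\tau)(x,y,z).
\label{cyc}
\end{equation}
Next, define the trace $\tr C=\sum_cC(u_c)u_c\in V$. Then
\begin{equation}
\langle\tr C_v,x\rangle=\sum_c\eta([u_c,v]_{\bar V},[u_c,x])=-\sum_{c,d}f(x,u_c,v_d)f(v,u_c,v_d).
\label{trace}
\end{equation}
Comparison with (\ref{beta}) shows that the conformal points are exactly the couplings with $\tr C_v=0$ for all $v$.

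Let $\PP(\h)\subset V^*\otimes\h$ be the space of tensors whose cyclic sum and trace both vanish. On its orthogonal complement, the map taking a tensor to its cyclic sum and trace is injective and equivariant, so it has an equivariant left inverse. By (\ref{cyc}) and (\ref{trace}), at a conformal point the part of $C_v$ orthogonal to $\PP(\h)$ is therefore exact.

The space $\PP(\h)$ is known for every $\h\subset so(V)$. Leistner \cite{Lei} proved that the values of the tensors with zero cyclic sum span a Riemannian holonomy algebra, and that the space of these tensors splits according to its irreducible blocks. Galaev \cite{Gal} computed the traceless part for each block. We use their results in the following form.

{\it The space $\PP(\h)$ is a direct sum of pairwise inequivalent irreducible modules $\N_j=\PP(\s_j)$. Each $\s_j$ is a simple ideal of $\h$ which acts on an $\h$-invariant subspace $U_j$ and acts trivially on $U_j^\perp$. The tensors in $\N_j$ are supported on $U_j$. The pair $(\s_j,U_j)$ is one of}
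\begin{equation}
(so(m),\R^m),\quad (su(m),\R^{2m}),\quad (sp(m),\R^{4m}),\quad (G_2,\R^7),\quad (spin(7),\R^8).
\label{list}
\end{equation}
{\it The subspaces $U_j$ are mutually orthogonal, except that the two ideals of an $so(4)$ share the same $\R^4$.}

In each case $\dim U_j\ge3$, and the group of $\s_j$ is transitive on the unit sphere of $U_j$.

Let $I$ be the set of those $j$ for which the $\N_j$ component $W^j_v$ of $C_v$ is not exact. Collecting all the exact parts, we obtain
\begin{equation}
C_v=A(v)\cdot K+\sum_{j\in I}W_v^j,\qquad K\in V^*\otimes\h .
\label{split}
\end{equation}
Let $V_1,\dots,V_p$ be the distinct subspaces $U_j$ with $j\in I$, and let $V_0$ be their orthogonal complement. Thus
\begin{equation}
V=V_0\oplus V_1\oplus\dots\oplus V_p,\qquad J=J_0+J_1+\dots+J_p .
\end{equation}

\section{Classical holomorphic currents}

We first construct currents. Since $A(v)$ is antisymmetric and preserves each $V_i$, the fields $T_i=\langle J_i,J_i\rangle$ are holomorphic. On $V_0$ we introduce
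\begin{equation}
D=\partial+K(J).
\end{equation}
Suppose that a $V_0$-valued field $\Phi$ satisfies $\bar\partial\Phi=A\Phi$, where $A=A(\bar J)$. Then
\[
\bar\partial D\Phi=A\,\partial\Phi+\big(C_{\bar J}(J)+K(AJ)+K(J)A\big)\Phi .
\]
The tensors $W^j$ in (\ref{split}) act trivially on $V_0$. So $C_{\bar J}(J)$ may be replaced here by $[A,K(J)]-K(AJ)$, which gives $\bar\partial D\Phi=A\,D\Phi$. Hence every $\h$-invariant polynomial in $J_0,DJ_0,D^2J_0,\dots$ is holomorphic. Our main result is that nothing else is.

{\it At every conformal point, the ring of classical holomorphic currents is}
\begin{equation}
\W=\R[\partial^mT_1,\dots,\partial^mT_p]_{m\ge0}\;\otimes\;\R[D^mJ_0]_{m\ge0}^{\h}.
\label{main}
\end{equation}

The first factor is the classical limit of $p$ Virasoro algebras. The second is a ring of invariants of the kind that describes classical coset models \cite{BFH}.

To prove (\ref{main}), collect the derivatives of $J$ at a point into a Taylor series $J(z)$. The second equation in (\ref{eom}) determines $\bar J(z)$ from $v=\bar J(0)$, which is arbitrary. Therefore $P$ is holomorphic if and only if it is annihilated by all the derivations
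\begin{equation}
X_vJ(z)=A({\cal U}(z)v)J(z),\qquad {\cal U}'=B(J){\cal U},\qquad{\cal U}(0)=1 .
\end{equation}
We expand $X_v$ in the number of factors of $J$:
\begin{equation}
X_v=\delta_{A(v)}+Y_{C_v}+\dots,
\end{equation}
where
\begin{equation}
\delta_\omega J(z)=\omega J(z),\qquad Y_CJ(z)=C\Big(\int_0^zJ\Big)J(z).
\label{Y}
\end{equation}
The first term preserves the degree of a polynomial, the second raises it by one, and the rest raise it by at least two.

Let $P=P_r+P_{r+1}+\dots$ be a current of fixed spin, with $P_r$ its part of lowest degree. In degree $r$ we find $\delta_{A(v)}P_r=0$, so $P_r$ is $\h$-invariant. It follows that the linear map
\[
\Psi:\;C\mapsto Y_CP_r
\]
from $V^*\otimes\h$ to polynomials is equivariant. The action of $\omega$ on polynomials is $-\delta_\omega$. Hence in degree $r+1$ we find $\Psi(C_v)=A(v)\cdot P_{r+1}$, and by (\ref{split}),
\begin{equation}
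\sum_{j\in I}\Psi(W^j_v)=A(v)\cdot\big(P_{r+1}-\Psi(K)\big).
\label{obs}
\end{equation}

Suppose that $\Psi$ does not vanish on some $\N_j$ with $j\in I$. By Schur's lemma it is injective there. Polynomials of given spin form a finite-dimensional, completely reducible module. So there is an equivariant map $\Theta$ from that module to $\N_j$ such that $\Theta\Psi$ is the identity on $\N_j$. The map $\Theta\Psi$ vanishes on the other $\N_l$, since they are inequivalent to $\N_j$. Applying $\Theta$ to (\ref{obs}) shows that $W^j_v$ is exact, contrary to the definition of $I$. We conclude that
\begin{equation}
Y_CP_r=0\qquad\mbox{for all }C\in\N_j,\ j\in I .
\end{equation}

In the appendix we show that a polynomial annihilated by $\s_j$ and by these $Y_C$ depends on the $U_j$ component of $J(z)$ only through its squared length, and does so polynomially. Thus $P_r$ is a polynomial in the $\partial^mT_i$, $i\ge1$, whose coefficients are polynomials in the $\partial^mJ_0$. These variables are algebraically independent, so the coefficients are $\h$-invariant.

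Now replace each $\partial^mJ_0$ in $P_r$ by $D^mJ_0$. This produces a holomorphic current of the same spin and with the same lowest part $P_r$. Subtracting it from $P$ raises the lowest degree. The degree cannot exceed the spin, so after finitely many steps nothing remains. The replacement preserves lowest parts, so it creates no relations. This proves (\ref{main}).

\section{Conformal points with Virasoro currents only}

Assume now that $\h$ acts irreducibly on $V$, so that $H$ is compact. There are two possibilities. If $V=V_1$, then $H$ is transitive on the unit sphere and $\W=\R[\partial^mT]$. Otherwise $V=V_0$ and
\begin{equation}
C_v=A(v)\cdot K .
\label{flat}
\end{equation}
We will show that (\ref{flat}) implies $C_v=0$, and then that it forces $\h$ to be the adjoint representation of $\g_L$. The idea is that $K$ defines Killing vectors on the group $H$ itself.

Regard $H$ as a group of matrices $h$. For $a\in V$, and for the basis $v_d$ of $\bar V$, consider the vector fields
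\begin{equation}
E_a(h)=K(ha)\,h,\qquad Z_d(h)=A(v_d)\,h .
\end{equation}
Using (\ref{flat}), their commutator is
\begin{equation}
[E_a,Z_d](h)=(A(v_d)\cdot K)(ha)\,h=A\big(B(ha)v_d\big)\,h .
\end{equation}
Since $B(ha)$ is antisymmetric, $E_a$ preserves the tensor $\sum_dZ_d\otimes Z_d$.

The field $E_a$ also preserves the Haar measure. For an orthonormal basis $\omega_i$ of $\h$ its divergence is
\[
\sum_i\langle K(\omega_iha),\omega_i\rangle=-\langle\tr K,ha\rangle .
\]
The trace of (\ref{flat}) shows that $\tr K$ is $\h$-invariant, so it vanishes by irreducibility.

Consequently the flow of $E_a$ commutes with $\Delta=\sum_dZ_d^2$, and so do the right translations. The $Z_d$ generate $\h$, so $\Delta$ is subelliptic \cite{Hor} and its eigenspaces are finite-dimensional. The entries of the matrix $h$ span a $\Delta$-invariant space, which lies in a finite sum of eigenspaces. Let $\phi_i$ be an $L^2$-orthonormal basis of this sum. Then $\sum_id\phi_i^2$ is a right-invariant Riemannian metric on $H$, and every $E_a$ is a Killing vector for it.

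Let $\ii$ be the compact Lie algebra of all Killing vectors. As a vector space it is the direct sum of the algebra $\h$ of right translations and an isotropy algebra. A theorem of Ozeki \cite{Oze} applies to any compact Lie algebra which is a vector space direct sum of two subalgebras. It gives a splitting into ideals $\ii=\ii_1\oplus\ii_2$ such that the two subalgebras are the graphs of homomorphisms $\ii_1\to\ii_2$ and $\ii_2\to\ii_1$. In our case $\ii_1\cong\h$. The second homomorphism is injective, because the isotropy algebra contains no ideal of $\ii$. Hence every simple ideal of $\ii$ has dimension at most $\dim\h$.

Suppose $K\ne0$. The map $a\mapsto E_a$ is equivariant under right translations, so it embeds the faithful irreducible module $V$ in $\ii$. Then $V$ projects injectively to some simple ideal of $\ii$. By faithfulness $\h$ embeds in that ideal, and the dimension bound shows that $\h$ is simple.

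For a compact simple group, Ochiai and Takahashi \cite{OT} proved that each Killing vector of a right-invariant metric has the form $\omega h+h\omega'$ with $\omega,\omega'\in\h$. The first term is fixed by right translations, so it is absent from $E_a$. Hence $K(ha)=hK(a)h^{-1}$. In other words $K$ is invariant, and (\ref{flat}) gives $C_v=0$. If $K=0$, this conclusion is immediate.

The equation $C_v=0$ says that $B(x)$ maps $\bar V$ into $\ker A$. By antisymmetry, $B(x)$ annihilates $(\ker A)^\perp\subset\bar V$. For $w$ in this subspace we therefore have $[w,x]=A(w)x$. The projection $\dd\to\g_L$ is a homomorphism and maps $V$ isomorphically onto $\g_L$. It turns $A(w)$ into ${\rm ad}\,w_L$. So $\h$ is equivalent to a subalgebra of ${\rm ad}\,\g_L$. By irreducibility it is all of ${\rm ad}\,\g_L$, and $\g_L$ is simple. This representation is transitive on the sphere only for $n=3$.

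Conversely, if $H$ is not transitive on the sphere, it has an invariant polynomial in $J$ which is not a polynomial in $T$. By (\ref{eom}) this polynomial is holomorphic. We have proved the following criterion.

{\it Let $\dim G_L>3$. At a conformal point, $\W=\R[\partial^mT]$ if and only if $H$ is transitive on the unit sphere of $V$. If $H$ is irreducible but not transitive, then $C_v=0$, the algebra $\g_L$ is simple, and $\W$ is the coset-type ring of invariants of its adjoint representation.}

\section{Quantum chiral algebra}

We work in renormalized perturbation theory, with $1/k$ as the loop-counting parameter. A quantum conformal point is a zero of the full beta function, given as a formal series whose leading term is a zero of (\ref{beta}). The interaction lies in the vacuum module of the affine algebras, so operators built from the currents mix only among themselves. Such an operator of weights $(s,0)$ is a formal series of polynomials of spin $s$ in $J$ and its derivatives. The operator $\bar\partial$ acts on it by (\ref{eom}), up to corrections that vanish as $k\to\infty$. These standard properties of the loop expansion are all that we use.

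Take $l$ linearly independent holomorphic operators of spin $s$, and normalize each to have a finite nonzero limit. If their limits are dependent, replace one operator by a combination in which the limit cancels, and normalize again. This procedure stops, since otherwise it would build, order by order, a linear relation among the original operators. We arrive at $l$ independent limits, each of which satisfies the classical conservation law. Therefore:

{\it To all orders in $1/k$, the number of holomorphic currents of each spin is at most the dimension of the part of (\ref{main}) with that spin.}

The energy-momentum tensor is holomorphic at a conformal point, and its limit is proportional to $T$. Normal ordered products of its derivatives have as their limits a basis of $\R[\partial^mT]$. They saturate the bound when the criterion of sect.~5 holds. Hence:

{\it If $\dim G_L>3$ and $H$ is transitive on the sphere, then to all orders in $1/k$ every holomorphic operator built from the currents is a Virasoro descendant of the identity.}

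In particular, no component of $J$ is holomorphic at such a point. Its energy-momentum tensor cannot arise from conserved affine currents in the way proposed in ref.~\cite{Sol}.

In the single group model (\ref{single}) there are further local operators. The most general one of weights $(s,0)$ is a polynomial in $J,\partial J,\dots$ whose coefficients are smooth functions of $g$. We now show that for $\h=so(n)$ and $n>5$ these give nothing new.

The classical conservation law is $(\xi_v+X_v)P=0$. The fields $\xi_v$ preserve the Haar measure, so the average of $P$ over $g$ belongs to $\W$. After subtracting it we may assume that $P$ has zero average. The lowest part $P_r$ is annihilated by all $\xi_v+\delta_{A(v)}$, and hence by the Lie algebra $\ell\subset\dd\oplus so(n)$ generated by the pairs $(v,A(v))$.

This algebra projects onto $so(n)$, which is simple and has dimension greater than $\dim\dd=2n$. So $\ell\cap so(n)$ is a nonzero ideal, and $\ell$ contains $so(n)$. It follows that $\xi_vP_r=0$ for all $v\in\bar V$. Since $\|\lambda\|<1$, these fields span every tangent space of $G$. Thus $P_r$ is independent of $g$ and equals its average, which is zero. The counting argument above now applies to all perturbative local operators of the sigma model.

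\section{Isotropic Thirring models}

Let $G_L$ and $G_R$ be simple and of equal dimension, and let
\begin{equation}
\lambda=tO,\qquad 0<t<1,
\end{equation}
with $O$ an arbitrary isometry. The isoscalar interaction is the case $O=1$. By Schur's lemma, a nonzero coupling has this form whenever its symmetry group acts irreducibly on both sets of currents.

Identify the two algebras as Euclidean spaces by means of $O$. Let $F$ and $F'$ be their structure constants in a common orthonormal basis, and put
\begin{equation}
\mu=F-tF',\qquad\nu=tF-F' .
\end{equation}
Write $\mu_x$ for the contraction of $\mu$ with $x$. Up to nonzero constants, $A(v)=\mu_v$ and $B(x)=\nu_x$. Eq.~(\ref{beta}) becomes
\begin{equation}
\beta_{ab}=\frac{t^2}{2(1-t^2)^2}\,\mu_{acd}\nu_{bcd}.
\label{iso}
\end{equation}
So the model is conformal when $\langle\mu_x,\nu_y\rangle=0$ for all $x,y$.

If $\mu$ or $\nu$ vanishes, then $F'$ is a positive multiple of $F$. The two algebras are then isomorphic, and $t^2$ is the ratio of the smaller level to the larger. This is the coset point of refs.~\cite{LeC,GS}. For $n=3$ both forms are multiples of the volume form, so there is no other conformal point. From now on assume $\mu\ne0$ and $\nu\ne0$, so that $n\ge8$.

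Simplicity gives $F_{acd}F_{bcd}=\alpha\delta_{ab}$ and $F'_{acd}F'_{bcd}=\alpha'\delta_{ab}$. With $R_{ab}=F_{acd}F'_{bcd}$, the conformal condition is
\begin{equation}
R+t^2R^T=t(\alpha+\alpha')\,1 .
\end{equation}
Its antisymmetric part shows that $R$ is symmetric, and then $R$ is a multiple of the identity. Therefore $\mu_{acd}\mu_{bcd}$ is a nonzero multiple of $\delta_{ab}$, and the map $x\mapsto\mu_x$ is injective. Since $\nu\ne0$, it follows that $C_v\ne0$ for some $v$.

Next we show that $\h$ is irreducible. For 3-forms regarded as brackets, define
\[
\sigma(\mu,\nu)(x,y,u,w)=\sum_{{\rm cyc}\;x,y,u}\big(\langle\mu(x,y),\nu(u,w)\rangle+\langle\nu(x,y),\mu(u,w)\rangle\big).
\]
The Jacobi identities are $\sigma(F,F)=\sigma(F',F')=0$. Substituting $(1-t^2)F=\mu-t\nu$ and $(1-t^2)F'=t\mu-\nu$, we obtain
\begin{equation}
2t\,\sigma(\mu,\nu)=(1+t^2)\,\sigma(\mu,\mu).
\label{jac}
\end{equation}
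Suppose $V=V'\oplus V''$ is a nontrivial invariant orthogonal splitting. Then $\mu$ has no mixed components. Evaluate (\ref{jac}) on $x,y\in V'$ and $u,w\in V''$. The right side vanishes, and the left side gives
\[
\mu(a,x,y)+\nu(b,x,y)=0,
\]
where $a$ is the $V'$ component of $\nu(u,w)$ and $b=\mu(u,w)$. Contracting with $\mu_a$, which is supported on $V'$, gives $|\mu_a|^2+\langle\mu_a,\nu_b\rangle=0$. The second term vanishes by conformal invariance, so $a=0$.

Exchanging $V'$ and $V''$, we see that $\nu$ has no mixed components either. Then $F$ has none, which contradicts the simplicity of $\g_L$.

Thus $\h$ is irreducible and $C_v\ne0$. By sect.~5, $H$ is transitive on the sphere. The skew-torsion holonomy theorem \cite{OR} states that a group transitive on the sphere, whose Lie algebra contains all contractions of a nonzero 3-form, is $SO(n)$. The same reasoning applies to the right-movers, with $\mu$ and $\nu$ exchanged. Combining this with sect.~6, we have:

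{\it For simple groups, every conformal point $\lambda=tO$ with $0<t<1$ is either the coset point, or has holonomy $SO(n)$ and only Virasoro currents on both sides. At equal levels only the second alternative is possible.}

We give an example to show that the second alternative occurs. It combines the diagonal ansatz on $so(N)$, used for the master equation by Halpern and Obers \cite{HO}, with the symplectic two-graph \cite{Sei}. Take the single group model on $Spin(N)$ with $N=4^m$, $m\ge2$. Label the coordinates of $\R^N$ by $x\in\mathbb F_2^{2m}$, and let $\Omega$ be the symplectic form on this space. On the standard generators set
\begin{equation}
OL_{xy}=\epsilon_{xy}L_{xy},\qquad\epsilon_{xy}=-(-1)^{\Omega(x,y)} .
\end{equation}
Nonzero structure constants correspond to triangles $xyz$, and on each triangle $F'=\epsilon_{xy}\epsilon_{yz}\epsilon_{zx}F$. The character $(-1)^{\Omega(x+y,z)}$ sums to zero over all $z$. Removing the terms $z=x$ and $z=y$ gives
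\[
\sum_{z\ne x,y}\epsilon_{xy}\epsilon_{yz}\epsilon_{zx}=2 .
\]
Hence $R=\gamma\alpha\,1$, with $\gamma=2/(N-2)$ and $\alpha=2(N-2)/k$. By (\ref{iso}), the beta function of $t$ is
\begin{equation}
\beta(t)=\frac{N-2}{k}\;\frac{t^2\,[\,2t-\gamma(1+t^2)\,]}{(1-t^2)^2}.
\end{equation}
It has a simple zero at
\begin{equation}
t_*=\tfrac12\Big(N-2-\sqrt{N(N-4)}\Big),
\end{equation}
which is reached in the infrared from the WZNW point.

No other coupling is generated at higher orders. The interaction is invariant under coordinate sign changes and under $Sp(2m,\mathbb F_2)$, both acting equally on the left and right currents. It is also invariant under translations $x\to x+a$, accompanied on the right by the signs $(-1)^{\Omega(a,x)}$. The sign changes force an invariant coupling to be diagonal in the $L_{xy}$. The other transformations act transitively on pairs $\{x,y\}$, so an invariant coupling is proportional to $O$.

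Since the zero is simple, it can be corrected order by order in $1/k$. We obtain a conformal sigma model with compact target, positive metric and central charge $c=\frac12N(N-1)+O(1/k)$. Its left and right chiral algebras are Virasoro algebras to all orders. The first member of the series has $N=16$, $t_*=7-4\sqrt3$ and $c=120+O(1/k)$.

\section{Conclusion}

We have determined the classical holomorphic currents of all spins at every large-level conformal point of the non-Abelian Thirring model with $\|\lambda\|<1$. The answer (\ref{main}) bounds the quantum chiral algebra, and fixes it completely when the holonomy is transitive. Isotropic conformal points other than the coset point have no extended symmetry in perturbation theory. A compact unitary theory with $c>1$ and only Virasoro symmetry has infinitely many primaries \cite{Car}. In this perturbative sense, Thirring models do supply the irrational theories sought in ref.~\cite{Sol}, though not through conserved affine currents.

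The quantum statements concern the $1/k$ expansion at each fixed spin. We have not proved that this expansion converges, and we have no control over operators whose spin or representation grows with $k$. We have not shown that every classical current in the coset-type factor of (\ref{main}) survives quantization. Couplings with $\|\lambda\|\ge1$, and models at small level, are outside our analysis.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $(\s,U)$ be one of the pairs (\ref{list}) and let $\N=\PP(\s)$. We prove the statement used in sect.~4.

{\it A polynomial in the Taylor coefficients of a $U$-valued series $J(z)$, annihilated by $\delta_\omega$ for all $\omega\in\s$ and by $Y_C$ for all $C\in\N$, is a polynomial in the Taylor coefficients of $T(z)=\langle J(z),J(z)\rangle$.}

These derivations do not involve the components of the current outside $U$. So the statement can be applied to each coefficient of a polynomial that depends on those components as well.

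We complexify all spaces and fix a real unit vector $e\in U$. We first check that
\begin{equation}
{\rm span}\{C(w)e:\;w\perp e,\ C\in\N,\ C(e)=0\}=e^\perp .
\label{span}
\end{equation}

For $so(3)$, take a traceless symmetric operator $M$ with $Me=0$ which is invertible on $e^\perp$, and put
\[
C(x)y=\langle e,y\rangle Mx-\langle Mx,y\rangle e .
\]
Its cyclic sum and trace vanish, $C(e)=0$, and $C(w)e=Mw$. This proves (\ref{span}).

In the other cases, a long root vector $X\in\s$ has rank two on $U$ and satisfies $X^2=0$. Indeed, under the corresponding $sl(2)$ each representation in (\ref{list}) consists of two doublets and some singlets. Put
\begin{equation}
C(x)=\langle Xe,x\rangle X .
\end{equation}
The 2-form $X$ is decomposable and $Xe$ lies in its plane, so the cyclic sum $Xe\wedge X$ is zero. The trace is $X^2e=0$. Hence $C\in\N$. Moreover $C(e)=0$ and $C(w)e=\langle Xe,w\rangle Xe$. The conjugates of $X$ span $\s$, and $\s e=e^\perp$ by transitivity. This proves (\ref{span}).

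Now truncate $J(z)$ at an order high enough for the given polynomial $P$. Let $\cal L$ be the Lie algebra of vector fields generated by the $\delta_\omega$ and $Y_C$. It annihilates $P$, and it is tangent to the fibers of the map $\pi:J(z)\mapsto T(z)$.

At the constant series $J(z)=e$, the tangent space of the fiber is spanned by the vectors $z^mw$ with $w\perp e$. The rotations $\delta_\omega$ give all these vectors with $m=0$. If $C(e)=0$, then $Y_C$ vanishes at this point, and by (\ref{Y}) its linearization is
\begin{equation}
z^mw\;\mapsto\;\frac{z^{m+1}}{m+1}\,C(w)e .
\label{lin}
\end{equation}
Take a field in $\cal L$ whose value at this point is $z^mw$. Its commutator with $Y_C$ has the value (\ref{lin}), up to sign. By (\ref{span}) and induction on $m$, the values of $\cal L$ span the whole tangent space of the fiber.

On the set $T(0)\ne0$ the map $\pi$ is a submersion. Maximal rank is a Zariski open condition, so $\cal L$ spans the tangent spaces of the fibers on a dense subset. By continuity, $dP$ vanishes along all fibers with $T(0)\ne0$. Each such fiber is an iterated affine bundle over the quadric $\langle J(0),J(0)\rangle=T(0)$, and is connected because $\dim U\ge3$. So $P$ is constant on it.

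Finally, choose null vectors $a,b$ with $\langle a,b\rangle=1$. The series $a+\frac12T(z)b$ lies in the fiber over $T(z)$. Therefore
\begin{equation}
P[J]=P\big[a+\tfrac12T(z)\,b\big]
\end{equation}
for $T(0)\ne0$, and by continuity for all $J$. The right side is a polynomial in the Taylor coefficients of $T$, as claimed.

\begin{thebibliography}{99}
\bibitem{DF} R. Dashen and Y. Frishman, Phys. Rev. D11 (1975) 2781.
\bibitem{Sol} O. A. Soloviev, {\it Conformal non-Abelian Thirring models}, hep-th/9307163.
\bibitem{VME} M. B. Halpern and E. Kiritsis, Mod. Phys. Lett. A4 (1989) 1373; A. Morozov, A. Perelomov, A. Rosly, M. Shifman and A. Turbiner, Int. J. Mod. Phys. A5 (1990) 803.
\bibitem{Kut} D. Kutasov, Phys. Lett. B227 (1989) 68.
\bibitem{Tse} A. A. Tseytlin, {\it On a `universal' class of WZW-type conformal models}, hep-th/9311062.
\bibitem{GLM} B. Gerganov, A. LeClair and M. Moriconi, Phys. Rev. Lett. 86 (2001) 4753.
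\bibitem{SSS} E. Sagkrioti, K. Sfetsos and K. Siampos, {\it RG flows for $\lambda$-deformed CFTs}, arXiv:1801.10174.
\bibitem{CS} S. Chaudhuri and J. A. Schwartz, Phys. Lett. B219 (1989) 291.
\bibitem{LeC} A. LeClair, Phys. Lett. B519 (2001) 183.
\bibitem{GS} G. Georgiou and K. Sfetsos, {\it Integrable flows between exact CFTs}, JHEP 11 (2017) 078.
\bibitem{LS} S. Li and K. Siampos, {\it Non-Abelian Thirring model at large $N$}, arXiv:2607.17246.
\bibitem{boot} N. Benjamin, A. L. Fitzpatrick, W. Li and J. Thaler, arXiv:2604.01275; S. R. Kousvos, A. Piazza and A. Vichi, arXiv:2611.03565.
\bibitem{AB} A. Antunes and C. Behan, Phys. Rev. Lett. 130 (2023) 071602; {\it Coupled minimal models revisited II}, arXiv:2412.21107.
\bibitem{Kli} C. Klim\v c\'\i k, Nucl. Phys. B900 (2015) 259.
\bibitem{LSS} A. N. Leznov, V. G. Smirnov and A. B. Shabat, Theor. Math. Phys. 51 (1982) 322.
\bibitem{HP} P. S. Howe and G. Papadopoulos, Commun. Math. Phys. 151 (1993) 467.
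\bibitem{Lei} T. Leistner, {\it On the classification of Lorentzian holonomy groups}, J. Diff. Geom. 76 (2007) 423.
\bibitem{Gal} A. S. Galaev, {\it One component of the curvature tensor of a Lorentzian manifold}, J. Geom. Phys. 60 (2010) 962.
\bibitem{SV} P. \v Severa and F. Valach, arXiv:1810.07763.
\bibitem{Sfe} K. Sfetsos, Nucl. Phys. B880 (2014) 225.
\bibitem{SS} K. Sfetsos and K. Siampos, arXiv:1405.7803.
\bibitem{BFH} J. de Boer, L. Feh\'er and A. Honecker, Nucl. Phys. B420 (1994) 409.
\bibitem{Hor} L. H\"ormander, Acta Math. 119 (1967) 147.
\bibitem{Oze} H. Ozeki, {\it On a transitive transformation group of a compact group manifold}, Osaka J. Math. 14 (1977) 519, Theorem 1.
\bibitem{OT} T. Ochiai and T. Takahashi, Math. Ann. 223 (1976) 91.
\bibitem{OR} C. Olmos and S. Reggiani, arXiv:0811.1157, Theorem 4.1; P.-A. Nagy, J. Lie Theory 23 (2013) 1.
\bibitem{HO} M. B. Halpern and N. A. Obers, Commun. Math. Phys. 138 (1991) 63.
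\bibitem{Sei} J. J. Seidel, {\it A survey of two-graphs}, in Colloquio Internazionale sulle Teorie Combinatorie, Accademia dei Lincei, Rome (1976).
\bibitem{Car} J. L. Cardy, Nucl. Phys. B270 (1986) 186.
\end{thebibliography}

\end{document}
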